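\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathcal T}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{When fast diffusion holds invasion fronts back:\\ sharp delays and convergence to the travelling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monostable equations with fast diffusion and a weak Allee effect, in any dimension, at and beyond the threshold where invasions cease to accelerate. We prove that solutions converge to the minimal travelling wave and we compute their delay behind it. At the threshold, Bramson's logarithmic law breaks down. Pulled fronts lag by an explicit multiple of $t/(\ln t)^2$, and pushed fronts split into two classes, one of which lags by a power of $t$. The cause is a self-similar tail, which acts on the front as a cut-off.
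\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the large time behaviour of the solutions $0\le u\le 1$ of
\begin{equation}\label{eq}
\partial_t u=\Delta(u^m)+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
for all $N\ge1$ and in the whole {\it fast diffusion} range $0<m<1$. The model nonlinearity is $f(s)=s^\beta(1-s)$, where $\beta>1$ measures a weak Allee effect. For $N=1$ and light initial tails, Alfaro and Giletti \cite{AG1,AG2} proved that the invasion accelerates exactly when $\beta<2-m$, and that the level sets are then at a distance of order $t^{\frac{\beta-m}{2(\beta-1)}}$.

Our aim is to describe the whole complementary range
\begin{equation}\label{range}
0<m<1,\qquad \beta\ge 2-m,
\end{equation}
threshold included. Travelling waves exist there, so that the classical questions of Kolmogorov, Petrovsky and Piskunov and of Bramson make sense: does the solution approach a wave, and where is this wave? We answer both. For instance, when $f(s)=s^{2-m}(1-s)$, the front is located at
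$$
2\sqrt m\;t-\big(\pi^2(1-m)^2\sqrt m+o(1)\big)\frac{t}{(\ln t)^2}.
$$

\medskip

Here is what is known about these questions. We write $c_*$ for the minimal wave speed.

$\bullet$ For linear diffusion ($m=1$) and smooth $f$, the delay behind $c_*t$ is at most logarithmic. It is $\frac{N+2}{c_*}\ln t$ for KPP fronts \cite{Br,Ga,RRR} and $\frac{N-1}{c_*}\ln t$ for pushed fronts \cite{Ro,Uc}. For $N=1$ it is $\frac1{c_*}\ln t$ at the transition between pulled and pushed fronts \cite{Gi,AHR}. Algebraic delays were found in \cite{BH} for reactions with a logarithmic singularity.

$\bullet$ For porous medium diffusion ($m>1$), the delay is a multiple of $(N-1)\ln t$ \cite{DQZ,DGQ}.

$\bullet$ For fast diffusion, the literature concentrates on acceleration \cite{KM,AV,AG1,AG2}. In the range \eqref{range}, the best result we know of is \cite{AG1}, where the level sets are enclosed, for $N=1$, between $c_0t$ and $ct$ for some $0<c_0<c$.

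\medskip

Throughout the paper we write
$$
n:=\frac1{1-m},\qquad D(s):=ms^{m-1},\qquad p(s):=nD(s),\qquad g(s):=D(s)f(s).
$$

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $g$ is positive on $(0,1)$ and extends to an element of $C^{1,\gamma}([0,1])$ for some $\gamma>0$, with $g(0)=g(1)=0$ and $g'(1)<0$. We set
$$r:=\lim_{s\to0}\frac{f(s)}{s^{2-m}}=\frac{g'(0)}m\ge0.$$
\end{assumption}

This covers all of \eqref{range}, with $r>0$ if $\beta=2-m$ and $r=0$ if $\beta>2-m$. We treat two geometries at once.

\begin{assumption}[Initial condition]\label{ass:u0}
The datum $u_0:\R^N\to[0,1]$ is uniformly continuous, and one of the following holds.
\begin{itemize}
\item[(F)] $N=1$ and $\liminf_{x\to-\infty}u_0(x)>0$. We then set $\rho(x):=x$.
\item[(R)] $N\ge1$ and $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$. We then set $\rho(x):=|x|$.
\end{itemize}
In both cases, $u_0(x)=o(\rho(x)^{-n})$ as $\rho(x)\to+\infty$.
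\end{assumption}

No symmetry is assumed in (R). Invasion has to be assumed there because small data may die out, whereas it is automatic in case (F) \cite{AG1,AG2}. Thus in both cases
\begin{equation}\label{invasion}
\lim_{t\to+\infty}\ \inf_{\rho(x)\le R}u(t,x)=1\quad\text{for every }R>0.
\end{equation}
We use freely the standard theory of bounded weak solutions \cite{DiB,HP,Va}. They are locally equicontinuous, they obey the comparison principle, and they are positive and classical as long as they are not extinct. Extinction never occurs for $N=1$ and is excluded by \eqref{invasion} in general. Hence $0<u<1$ for $t>0$.

A decreasing profile $U$ gives a planar wave of speed $c$ if and only if its flux $Q(U)=-(U^m)'$ solves
\begin{equation}\label{phase}
Q'+\frac gQ=c
\end{equation}
on $(0,1)$, with $Q(0)=Q(1)=0$. This is the phase plane equation of $\varphi''+c\varphi'+g(\varphi)=0$ \cite{En}. By \cite{AW} there is therefore a minimal speed $c_*>0$, and $c_*\ge2\sqrt{mr}$. The corresponding flux $Q_*\in C^1([0,1])$ satisfies $Q_*'(1)<0$, and $\mu:=Q_*'(0)$ is the larger root of $\mu^2-c_*\mu+mr=0$. From now on $U$ is the minimal wave with $U(0)=\frac12$, that is the inverse of
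$$
\chi_*(s):=\int_s^{1/2}\frac D{Q_*}.
$$
The behaviour of the front is governed by the ratio of the two roots:
$$
\theta:=\frac{mr}{\mu^2}\in[0,1],\qquad \nu:=\frac{1-\theta}{1-m}.
$$
When $\theta=1$, the semilinear wave $\varphi(y)$ decays either like $ye^{-\mu y}$ (pulled front) or like $e^{-\mu y}$ (pushmi-pullyu front). We set $\kappa:=1$ in the first case and $\kappa:=\frac12$ in the second. When $\theta<1$ (pushed front), we let $\Gamma$ be the probability density on $(0,1)$ such that $\Gamma'=-g\Gamma/Q_*^2$, and we set
$$
\Lambda:=\lim_{s\to0}s\,\Gamma(s)\,p(s)^\nu,\qquad \overline D:=\int_0^1D\,\Gamma .
$$
We will see that $0<\Lambda<\infty$, and that $\overline D<\infty$ exactly when $\theta<m$. Finally, for $\lambda\in(0,1)$, we let
$$E_\lambda(t):=\{x\in\R^N: u(t,x)=\lambda\}.$$

\begin{theo}[Position of the level sets]\label{th:main}
Let Assumptions \ref{ass:f} and \ref{ass:u0} hold, and let $\lambda\in(0,1)$. The following holds as $t\to+\infty$, uniformly in $x\in E_\lambda(t)$.
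\begin{itemize}
\item[(i)] If $\theta=1$, that is $c_*=2\sqrt{mr}$, then
$$
\rho(x)=c_*t-\kappa^2\pi^2(1-m)^2\sqrt{mr}\,\frac t{(\ln t)^2}+O\Big(\frac{t\ln\ln t}{(\ln t)^3}\Big).
$$
\item[(ii)] If $m<\theta<1$, that is $2\sqrt{mr}<c_*<(1+m)\sqrt r$, then
$$
\rho(x)=c_*t-\Big(\frac{B\Lambda}{1-\nu}+o(1)\Big)\,t^{\frac{\theta-m}{1-m}},
$$
where $B=B(m,N,r,c_*)>0$ is given by the self-similar profile of Proposition \ref{prop:tail}.
\item[(iii)] If $\theta=m$, that is $c_*=(1+m)\sqrt r$, then
$$
\rho(x)=\begin{cases}
c_*t-\big(\frac\Lambda{c_*}+o(1)\big)\ln t&\text{if }N=1,\\[3pt]
c_*t-\frac{(N-1)\Lambda}{2c_*}(\ln t)^2+O(\ln t)&\text{if }N\ge2.
\end{cases}
$$
\item[(iv)] If $\theta<m$, that is $c_*>(1+m)\sqrt r$ (in particular if $r=0$), then
$$
\rho(x)=c_*t-\frac{(N-1)\overline D}{c_*}\ln t+O(1).
$$
\end{itemize}
\end{theo}

None of the leading coefficients depends on $u_0$. In the next statement, $e$ ranges over the unit sphere in case (R) and equals $1$ in case (F), and $e_x:=\nabla\rho(x)$.

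\begin{theo}[Convergence to the wave]\label{th:conv}
Assume in addition that $u_0=0$ on $\{\rho\ge R\}$ for some $R>0$. Then, for large $t$, each ray $\R_+e$ meets $E_{1/2}(t)$ at a single point $X(t,e)e$, and
\begin{equation}\label{shape}
\lim_{t\to+\infty}\ \sup_{x\ne0}\big|u(t,x)-U\big(\rho(x)-X(t,e_x)\big)\big|=0.
\end{equation}
If $\theta<m$, there is moreover a Lipschitz function $X_\infty$ such that, uniformly in $e$,
\begin{equation}\label{shift}
X(t,e)=c_*t-\frac{(N-1)\overline D}{c_*}\ln t+X_\infty(e)+o(1).
\end{equation}
\end{theo}

\begin{rem}
All the cases occur for $f(s)=s^{2-m}(1-s)(1+as)$ with $a>0$. Indeed $g$ is then the Hadeler--Rothe nonlinearity \cite{HR}, so that $\theta=\min(1,2/a)$, with $\kappa=1$ for $a<2$ and $\kappa=\frac12$ for $a=2$. Notice also that $o(\rho^{-n})$ cannot be weakened to $O(\rho^{-n})$ in Assumption \ref{ass:u0}: the wave $U$ has this decay and has no delay.
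\end{rem}

The mechanism is the following. The wave has an algebraic tail, which the solution can only follow down to densities of order $t^{-n}$. Below this level it obeys a steeper self-similar law. The front thus feels a cut-off at height $\ep\approx t^{-n}$. For linear diffusion, a fixed cut-off in the reaction is known to lower the speed by an amount of order $(\ln\ep)^{-2}$ for pulled fronts \cite{BD,DPK} and $\ep^{1-\theta}$ for pushed ones \cite{KNS}; see \cite{De} for the transition. Here the equation creates its own cut-off, and $\theta=m$ is where the loss of speed $t^{-n(1-\theta)}$ stops being integrable. A comparable splitting of pushed fronts, caused by noise, was found in \cite{BHK}.

The proofs also borrow some older ideas. Self-similar solutions of $\partial_tu=\Delta u^m+ru^\beta$ were used for accelerating fronts in \cite{KM,AG2}. Near $u=1$, our barriers are a variant of those of \cite{FM}. The curvature is treated as a small convection, as in \cite{DQZ,DGQ}. Section \ref{s:conv} relies on reflections, in the spirit of \cite{Jo}, and on Kruzhkov's doubling of variables, see \cite{AC}.

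\medskip

Section \ref{s:tools} collects the properties of the wave and states those of the self-similar tail. Theorem \ref{th:main} is proved in Section \ref{s:position} and Theorem \ref{th:conv} in Section \ref{s:conv}. The self-similar solution is constructed in Section \ref{s:construction}. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp b$ means $a/C\le b\le Ca$.

\section{The wave and its self-similar cut-off}\label{s:tools}

\noindent{\bf The wave.} We have $Q_*\asymp s(1-s)$, and $\chi_*\sim p/\mu$ as $s\to0$. Put $y=\ln(1/s)$ and $Q=\mu s(1+j)$. Since $c_*=(1+\theta)\mu$, equation \eqref{phase} becomes
\begin{equation}\label{riccati}
\frac{dj}{dy}=\frac{j(1-\theta+j)+h(y)}{1+j}+\frac{c_*-c}\mu,\qquad h:=\frac g{\mu^2s}-\theta=O(e^{-\gamma y}).
\end{equation}
Let $j_*$ correspond to $Q_*$, so that $j_*(+\infty)=0$. If $\theta<1$, integration from $+\infty$ gives $j_*=O(e^{-\gamma y})$. Hence $g/Q_*^2=\theta/s+O(s^{\gamma-1})$, and $s^\theta\Gamma(s)$ has a positive limit at $0$. This shows that $\Gamma$ and $\Lambda$ are well defined. Since $ds/s=-n\,dp/p$, we also get
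\begin{equation}\label{Gamma}
s\,\Gamma(s)\asymp p(s)^{-\nu},\qquad \int_0^sp^\sigma\,\Gamma\le C_\sigma\, s\,\Gamma(s)\,p(s)^\sigma\qquad(0<s\le\tfrac12,\ \sigma<\nu).
\end{equation}
If $\theta=1$, the function $\Phi(y):=e^{\mu y}\varphi(y)$ solves $\Phi''=V\Phi$ with an exponentially decaying $V$. So $\Phi$ is a nonzero affine function up to an error which is exponentially small in $C^1$. As $j_*=-\Phi'/(\mu\Phi)$ along the wave, we find, after decreasing $\gamma$,
\begin{equation}\label{dichotomy}
j_*\sim-1/y\quad\text{if }\kappa=1,\qquad j_*=O(e^{-\gamma y})\quad\text{if }\kappa=\tfrac12 .
\end{equation}

For $0<c<c_*$, let $Q_c$ be the solution of \eqref{phase} which is positive on $(0,1)$ and vanishes at $1$. Classically $Q_c\ge Q_*$, and $Q_c(0)>0$ because no wave has speed $c$. From $(Q_c-Q_*)'\ge c-c_*$, $Q_c'\le c_*$ and $(Q_c^2)'\ge-2g$ we obtain, with $C$ independent of $c$,
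\begin{equation}\label{Qc}
Q_c\le Q_*+(c_*-c)(1-s),\qquad Q_c\le Q_c(0)+c_*s,\qquad Q_c\ge\frac{Q_c(0)+s}C\ \text{ on }[0,\tfrac12].
\end{equation}
The next lemma is the computation of Brunet and Derrida \cite{BD}, in the generality that we need.

\begin{lem}[Slightly subcritical speeds]\label{lem:BD}
Let $\theta=1$ and $c=c_*-\mu\omega^2$. Then, as $\omega\to0^+$,
$$\ln\frac1{Q_c(0)}=\frac{\kappa\pi}\omega+O\Big(\ln\frac1\omega\Big).$$
\end{lem}

\begin{proof}
Let $j$ correspond to $Q_c$, let $i:=j-j_*\ge0$, and let $y_0:=\frac3\gamma\ln\frac1\omega$. By \eqref{Qc}, $i(1)\le C\omega^2$. Since $j_*\le Ce^{-\gamma y}$ in both cases of \eqref{dichotomy},
$$
i'=\omega^2+i\Big(1-\frac{1+h}{(1+j_*+i)(1+j_*)}\Big)\le\omega^2+C(i+e^{-\gamma y})\,i .
$$
By Gronwall's lemma, $i\le C\omega^2y$ as long as $\int_1^yi\le1$, hence on $[1,y_0]$. Therefore $j(y_0)\sim-1/y_0$ if $\kappa=1$, and $j(y_0)=O(\omega^2y_0)$ if $\kappa=\frac12$.

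For $y\ge y_0$ we have $h=O(\omega^3)$, so that $j'=(1+O(\omega))\big(\omega^2+\frac{j^2}{1+j}\big)$. Thus $j$ reaches the value $2$ at some $y_1$, and
$$
y_1-y_0=(1+O(\omega))\int_{j(y_0)}^2\Big[\frac1{\omega^2+j^2}+O\Big(\frac{|j|^3}{(\omega^2+j^2)^2}\Big)\Big]dj=\frac{\kappa\pi}\omega+O(y_0).
$$
At $s=e^{-y_1}$ we have $Q_c=3\mu s$, while $c_*=2\mu$. So \eqref{Qc} gives $Q_c(0)\asymp e^{-y_1}$.
\end{proof}

\noindent{\bf The tail.} The pressure $P=p(u)$ satisfies $\nabla P=-\nabla(u^m)/u$ and
$$\partial_tP=(1-m)P\Delta P-|\nabla P|^2-g(u)/u .$$
If we replace $g(u)/u$ by its limit $mr$ and look for $P=tF(\rho/t)$, we find
\begin{equation}\label{ode}
F-\xi F'=(1-m)F\Big(F''+\frac{N-1}\xi F'\Big)-(F')^2-mr .
\end{equation}
For $\ell>0$ we let $s_\ell:=(mn/\ell)^n$, so that $p(s_\ell)=\ell$. We also write $\partial_\rho:=e_x\cdot\nabla$.

\begin{prop}[The self-similar tail]\label{prop:tail}
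Equation \eqref{ode} has a solution $F$ on $(c_*,+\infty)$, depending only on $m,N,r,c_*$, with
$$F(c_*^+)=0,\qquad F'(c_*^+)=\mu,\qquad F''>0,\qquad F'(+\infty)=+\infty,$$
and with the following properties. Let $F^{-1}:[0,\infty)\to[c_*,\infty)$ be its inverse and $q_\delta:=F'(F^{-1}(\delta))$.
\begin{itemize}
\item[(i)] For each $\delta>0$, as $t\to+\infty$,
\begin{align}
\max\Big(\frac\rho t,c_*\Big)-F^{-1}\Big(\frac{p(u)}t\Big)&\to0&&\text{uniformly on }\{u(t,\cdot)\ge s_{\delta t}\},\label{tail1}\\
-\frac{\partial_\rho(u^m)}u&\to q_\delta&&\text{uniformly on }\{u(t,\cdot)=s_{\delta t}\}.\label{tail2}
\end{align}
\item[(ii)] If $0<\nu<1$, then $B:=\lim_{\delta\to0}(q_\delta-\mu)\delta^{-\nu}$ exists in $(0,+\infty)$. If $\nu=N=1$, the same holds with $B=1/c_*$.
\end{itemize}
\end{prop}

The proof is given in Section \ref{s:construction}.

\section{Position of the level sets}\label{s:position}

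\subsection{A maximum principle for level sets}

We describe barriers by their flux. Let $Q(t,s)$ be a $C^1$ function which is positive for $s$ in an interval containing $\frac12$. On this interval we define
$$
\chi(t,s):=\int_s^{1/2}\frac D{Q(t,\cdot)},\qquad S[Q]:=\partial_sQ+\frac gQ-\partial_t\chi,\qquad J(t,x):=\rho(x)-\chi(t,u(t,x)).
$$
Thus $J(t,x)$ is the shift that makes the profile with flux $Q$ take the value $u(t,x)$ at $x$. Superscripts on $Q$ carry over to $\chi$ and $J$. Terms with a factor $N-1$ are absent if $N=1$.

\begin{lem}[Speed at an extremum]\label{lem:mp}
At a local maximum point of $J(t,\cdot)$,
$$\partial_tJ\le S[Q](t,u)-(N-1)\frac{D(u)}\rho .$$
The opposite inequality holds at a local minimum point, other than the origin in case (R).
\end{lem}

\begin{proof}
In case (R) the origin is never a local maximum point, because of the corner of $|x|$. Elsewhere $\nabla J=e_x+\nabla(u^m)/Q$. At a critical point we thus have $\nabla(u^m)=-Qe_x$ and
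$$\Delta J=\frac{N-1}\rho+\frac{\Delta(u^m)}Q-\frac{\partial_sQ}D.$$
Since $\partial_tJ=-\partial_t\chi+\frac DQ(\Delta(u^m)+f)$, this gives $\partial_tJ-D\Delta J=S[Q]-(N-1)D/\rho$.
\end{proof}

We combine this with the usual envelope rule. Suppose that the points where an extremum $M(t)$ of $J(t,\cdot)$ is reached remain, locally in time, in a compact part of the interior of the admissible set. Then $M$ is locally Lipschitz and, for almost every $t$, $M'(t)=\partial_tJ$ at such a point. The same holds for functions of two space variables. Two devices will keep the extrema away from the boundary.

\begin{itemize}
\item[(a)] If $Q$ has a first zero $s_1\in(\frac12,1)$, then $\chi\to-\infty$ as $s\to s_1$. Minimum points of $J$ over $\{u<s_1\}$ then stay away from $\{u=s_1\}$.
\item[(b)] Let $\delta,\ep>0$ and $t\ge t_0(\delta,\ep)$. If $Q(t,s_{\delta t})\le(q_\delta-\ep)s_{\delta t}$, then \eqref{tail2} gives $\partial_\rho J<0$ and $\partial_\rho u<0$ on $\{u=s_{\delta t}\}$. So the restriction of $J$ to $\{u\ge s_{\delta t}\}$ has no local maximum on this level set. Likewise it has no local minimum there if $Q(t,s_{\delta t})\ge(q_\delta+\ep)s_{\delta t}$.
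\end{itemize}

\subsection{The spreading speed}\label{ss:speed}

This subsection does not use Proposition \ref{prop:tail}.

\begin{lem}[A quantitative lower bound]\label{lem:lower}
For each $\lambda\in(0,1)$ there is $C>0$ with the following property. Let $0<c<c_*$, $0<\eta\le1/C$ and $0<\ep\le\min(Q_c(0),2^{-n})$. Assume that $u\ge1-\eta/C$ whenever $t\ge t_0>0$ and $\rho\le N/(\eta\ep^{1-m})$. Then
$$
t\ge t_0,\quad u(t,x)\le\lambda\quad\Longrightarrow\quad\rho(x)\ge(c-C\eta)(t-t_0)-C\ep^{m-1}.
$$
\end{lem}

\begin{proof}
We may assume $\lambda\ge\frac12$. Take $Q:=Q_c+\eta(\ep^{1-m}s^m-s)$. For small $\eta$ we have $Q\ge Q_c/2$ on $[0,\lambda]$. By \eqref{Qc}, it follows that $\chi(0)\le C\ep^{m-1}$ and $\chi(\lambda)\ge-C$. Since $\ep^{1-m}\le\frac12$, the function $Q$ has a first zero $s_1\in(\lambda,1)$. There $Q_c(s_1)\ge\eta/C$, and hence $1-s_1\ge\eta/C$.

Now $Q\le Q_c$ for $s\ge\ep$, while $Q-Q_c\le\eta\ep$ and $g/Q_c^2\le C/\ep$ for $s\le\ep$. Hence, on $(0,s_1)$,
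$$
S[Q]\ge c+\eta\ep^{1-m}D-\eta-\frac{g\,(Q-Q_c)}{Q_c^2}\ge c+\eta\ep^{1-m}D-C\eta .
$$
For $t\ge t_0$ we have $\rho>N/(\eta\ep^{1-m})$ on $\{u<s_1\}$. By Lemma \ref{lem:mp} and (a), the function $M(t):=\min_{\{u<s_1\}}J$ satisfies $M'\ge c-C\eta$. Finally $M(t_0)\ge-\chi(0)$, and $\rho\ge M(t)+\chi(\lambda)$ wherever $u\le\lambda$.
\end{proof}

\begin{prop}[Spreading at speed $c_*$]\label{prop:speed}
For each $c\in(0,c_*)$ there is $C>0$ such that
\begin{equation}\label{expo}
1-u\le Ce^{-t/C}\quad\text{on }\{\rho\le ct\}.
\end{equation}
For each $\eta>0$ there is $C_\eta$ such that, everywhere,
\begin{equation}\label{upper}
\rho\le(c_*+\eta)t+C_\eta+\chi_\eta(u),\quad\text{where }\ \chi_\eta(s):=\int_s^{1/2}\frac{D(s')\,ds'}{Q_*(s')+\eta s'}\sim\frac{p(s)}{\mu+\eta}\ \text{ as }s\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $c<c'<c_*$. By Lemma \ref{lem:lower} and \eqref{invasion}, $u\ge\frac12$ on $\{\rho\le c't\}$ for large $t$. In this zone $z:=1-u^m$ satisfies $\partial_tz\le D(u)\Delta z-2a^2z$ for some $a>0$, with $D(u)\le2$. Let $\rho(x)\le ct$ and let $\ep$ be small. The cylinder $\{(1-\ep)t\le t'\le t,\ |x'-x|_\infty\le\ep t\}$ lies in the zone, and on it the maximum principle gives
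$$
z(t',x')\le e^{-2a^2(t'-(1-\ep)t)}+2e^{-a\ep t}\sum_i\cosh\big(a(x_i'-x_i)\big).
$$
This proves \eqref{expo}.

Next, $S[Q_*+\eta s]\le c_*+\eta$. Let $U_\eta$ be the inverse of $\chi_\eta$, extended by $1$ on the left. Then $U_\eta(x\cdot e-(c_*+\eta)t-C_\eta)$ is a supersolution of \eqref{eq}. Since $U_\eta(z)\asymp z^{-n}$ at $+\infty$, it lies above $u_0$ at $t=0$ if $C_\eta$ is large, for all directions $e$ (with $e=1$ in case (F)). This proves \eqref{upper}.
\end{proof}

\subsection{Lower and upper bounds when $\theta=1$}

Let $T$ be large and $\eta:=(\ln T)^{-3}$. Define $c_\pm:=c_*-\mu\omega_\pm^2$ by $\kappa\pi/\omega_\pm=n\ln T\pm K\ln\ln T$. If the constant $K$ is large, Lemma \ref{lem:BD} gives
$$
Q_{c_-}(0)\ge\ep:=\big(T^{-1}(\ln T)^6\big)^n,\qquad Q_{c_+}(0)=o(T^{-n}).
$$
Moreover $\mu=\sqrt{mr}$ and
$$
c_\pm=c_*-\frac{\kappa^2\pi^2(1-m)^2\mu}{(\ln T)^2}+O\Big(\frac{\ln\ln T}{(\ln T)^3}\Big).
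$$

\noindent{\bf The lower bound.} We have $N/(\eta\ep^{1-m})=N\eta T$. By \eqref{expo}, Lemma \ref{lem:lower} applies with $c=c_-$ and $t_0=2N\eta T/c_*$. It yields $\rho\ge c_-T-C\eta T$ on $E_\lambda(T)$.

\medskip
\noindent{\bf The upper bound.} Fix $\delta$ so large that $q_\delta>c_*+3$, and take $Q:=Q_{c_+}+\eta s$. Then $S[Q]\le c_++\eta$ and $\chi\ge-C/\eta$. For $t\le T$ we have $s_{\delta t}\ge Q_{c_+}(0)$, so that $Q(s_{\delta t})\le(c_*+2)s_{\delta t}$ by \eqref{Qc}. Hence (b) applies on $[t_0,T]$, with $t_0$ independent of $T$. The function $M(t):=\max_{\{u\ge s_{\delta t}\}}J$ therefore satisfies $M'\le c_++\eta$ there, and $M(t_0)\le C/\eta$. As $|\chi(\lambda)|\le|\chi_*(\lambda)|$, we get $\rho\le c_+T+C\eta T$ on $E_\lambda(T)$. This proves Theorem \ref{th:main} (i). \qed

\subsection{Lower and upper bounds when $\theta<1$}\label{ss:pushed}

Here the barriers are small perturbations of $Q_*$. Set $k:=(N-1)/c_*$ and fix $\sigma$ such that
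$$
\nu/2<\sigma<\nu\quad\text{if }\nu\le1,\qquad 1<2\sigma<\min(\nu,2)\quad\text{if }\nu>1 .
$$
In both cases $\sigma<\min(1,\nu)$. Define $\T h(s):=\Gamma(s)^{-1}\int_s^1h\,\Gamma$. If $w=\T h$ and $Q=Q_*+w$, then
\begin{equation}\label{linearized}
\partial_sw=-h+\frac{gw}{Q_*^2},\qquad \partial_sQ+\frac gQ=c_*-h+\frac{gw^2}{QQ_*^2}.
\end{equation}
Let $\phi$ be the continuous positive function which equals $g/Q_*^2$ on $[\frac12,1)$ and is a multiple of $p^{2\sigma}$ on $(0,\frac12]$. Since $\Gamma(1)=0$, we have $\T\phi=1$ on $[\frac12,1)$.

Given parameters $\delta>0$, $b\in\R$, $d\ge\delta+|b|$ and $t_1\ge0$, we set
\begin{equation}\label{barriers}
\ell:=\delta(t-t_1),\quad\omega:=d^{3/2}\ell^{-2\sigma},\quad Q^\pm:=Q_*+w^\pm,\quad w^\pm:=\T\Big(A^\pm(t)-\frac ktD\pm\omega\phi\Big).
\end{equation}
The number $A^\pm(t)$ is fixed by the condition $w^\pm(t,s_\ell)=b\,s_\ell$, that is
\begin{equation}\label{A}
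A^\pm\int_{s_\ell}^1\Gamma=b\,s_\ell\,\Gamma(s_\ell)+\frac kt\int_{s_\ell}^1D\,\Gamma\mp\omega\int_{s_\ell}^1\phi\,\Gamma .
\end{equation}
The shift $t_1$ will only be needed in Section \ref{s:conv}.

\begin{lem}[Barriers for pushed fronts]\label{lem:pushed}
There is $C>0$, independent of the parameters, such that the following holds if $d\le1/C$ and $\ell\ge C$.
\begin{itemize}
\item[(i)] $Q^+>0$ on $[s_\ell,1]$, while $Q^->0$ from $s_\ell$ up to a first zero $s_1(t)\in(\frac12,1-\omega/C]$. On these intervals $\chi^+\ge-C\ln(1/\omega)$ and $\chi^-\le C\ell$. Also $|\partial_sw^\pm|\le Cd$ on $[s_\ell,\frac12]$, and $\chi^\pm\to\chi_*$ locally uniformly in $(0,1)$ as $\ell\to+\infty$.
\item[(ii)] Wherever $\rho\ge c_*t/2$ and $u$ belongs to the corresponding interval,
\begin{equation}\label{key}
\pm\Big(S[Q^\pm](t,u)-(N-1)\frac{D(u)}\rho-c_*+A^\pm\Big)\le C\,\frac{(J^\pm-c_*t)^2}{t^2}.
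\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We drop the superscripts and put $z:=p(s)/\ell$ and $h:=-\frac ktD\pm\omega\phi$. We use repeatedly that $1/t\le\delta/\ell\le d/\ell$.

We have $|h|\le Cdz^\sigma$ on $[s_\ell,\frac12]$, and $\int_{1/2}^1|h|\Gamma\le Cd\ell^{-\sigma}$. Together with \eqref{Gamma}, \eqref{A}, \eqref{linearized} and the identity $\Gamma w=b\,s_\ell\Gamma(s_\ell)-\int_{s_\ell}^s(A+h)\Gamma$, this gives
\begin{equation}\label{w}
|A|\le Cd\ell^{-\sigma},\qquad|w|+s|\partial_sw|\le Cd\,s\,z^\sigma\quad\text{on }[s_\ell,\tfrac12].
\end{equation}
Let a dot denote $\frac\ell\delta\partial_t$. Then $\dot w=\T(\dot A+\dot h)$, and $\dot h$ obeys the same bounds as $h$. Differentiating the boundary condition gives $\dot w(t,s_\ell)=n(\partial_sw-b)s_\ell=O(ds_\ell)$. So \eqref{w} holds for $\dot A$ and $\dot w$ as well. Finally, for $\rho\ge c_*t/2$,
\begin{equation}\label{curv}
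\Big|(N-1)\frac D\rho-\frac ktD\Big|\le\frac{CD}{t^2}\big(|J-c_*t|+|\chi|\big).
\end{equation}

\noindent{\it The zone $s_\ell\le s\le\frac12$.} Here $Q\asymp s$ and $0\le\chi\le Cp$. By \eqref{w},
$$
\frac{gw^2}{QQ_*^2}\le Cd^2z^{2\sigma},\qquad|\partial_t\chi|\le\frac\delta\ell\int_s^{1/2}\frac{D|\dot w|}{Q^2}\le Cd^2z^{1+\sigma}.
$$
Since $p/t\le dz$, the right-hand side of \eqref{curv} is at most $Cd^2z^2+C(J-c_*t)^2/t^2$. For small $d$, all the terms in $d^2$ are absorbed by $\omega\phi\asymp d^{3/2}z^{2\sigma}$. So \eqref{key} follows from \eqref{linearized}.

\smallskip
\noindent{\it The zone $s\ge\frac12$.} Here $Q=Q^0\pm\omega$, where $Q^0:=Q_*+w^0$ and $w^0:=\T(A-\frac ktD)$. Since $\Gamma$ decreases, $|w^0|\le Cd\ell^{-\sigma}(1-s)$, and hence $|\partial_sw^0|\le Cd\ell^{-\sigma}$. Thus $Q^0\asymp1-s\asymp g$, and $\partial_sQ\le-1/C$ near $s=1$. This completes the proof of (i). It also gives
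$$\int_{1/2}^sQ^{-2}\le\frac C{Q(s)},\qquad |\chi|\le\frac CQ .$$
As $|\partial_tQ|\le Cd^2\ell^{-2\sigma}$, we get $|\partial_t\chi|\le Cd^2\ell^{-2\sigma}/Q$. The right-hand side of \eqref{curv} is at most $Cd^2\ell^{-2\sigma}/Q+C(J-c_*t)^2/t^2$. Last, \eqref{linearized} applied to $Q^0$ yields
$$
\partial_sQ+\frac gQ=c_*-A+\frac ktD+O(d^2\ell^{-2\sigma})\mp\frac{\omega g}{QQ^0}.
$$
The last term has size $d^{3/2}\ell^{-2\sigma}/Q$ and again absorbs the terms in $d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)--(iv)]
Let $\delta$ be small. Take $t_1=0$, $d=2(q_\delta-\mu+\delta)$, and $b=q_\delta-\mu\mp d^{3/2}$ in the definition of $Q^\pm$. Then $Q^\pm(t,s_{\delta t})/s_{\delta t}\to q_\delta\mp d^{3/2}$. By (a) and (b), for large $t$ the extrema
$$
M^+(t):=\max_{\{u\ge s_{\delta t}\}}J^+-c_*t,\qquad M^-(t):=\min_{\{s_{\delta t}\le u<s_1\}}J^--c_*t
$$
are reached only at interior points. Evaluating on $E_{1/2}(t)$ shows that $M^-\le M^+$. More generally,
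\begin{equation}\label{sandwich}
M^--C_\lambda\le\rho-c_*t\le M^++C_\lambda\quad\text{on }E_\lambda(t).
\end{equation}

By \eqref{tail1}, $\rho\le(c_*+C\delta)t$ on $\{u\ge s_{\delta t}\}$. By \eqref{expo}, $\rho\ge(c_*-\delta)t$ on $\{u<s_1\}$. In view of Lemma \ref{lem:pushed} (i), it follows that $|M^\pm|\le C\delta t$ for large $t$, and that $\rho\ge c_*t/2$ at the extremal points. Lemma \ref{lem:mp} and \eqref{key} now give
$$
\pm\big((M^\pm)'+A^\pm\big)\le C\,\frac{(M^\pm)^2}{t^2}\le C\delta\,\frac{|M^\pm|}t .
$$
We may assume $C\delta<1-\sigma$. Since $A^\pm=O(t^{-\sigma})$, Gronwall's lemma gives $\pm M^\pm\le C_\delta t^{1-\sigma}$. As $M^-\le M^+$, both functions are $O(t^{1-\sigma})$. Inserting this bound above, we arrive at
\begin{equation}\label{motion}
\pm\big((M^\pm)'+A^\pm\big)\le C_\delta\,t^{-2\sigma}.
\end{equation}

It remains to read $A^\pm$ from \eqref{A}. We have $s_\ell\Gamma(s_\ell)\sim\Lambda\ell^{-\nu}$ and $\int_{s_\ell}^1\Gamma=1-O(\ell^{-\nu})$. The last term in \eqref{A} is $O(d^{3/2}\ell^{-\min(\nu,2\sigma)})$. Furthermore
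$$
\int_{s_\ell}^1D\,\Gamma=\begin{cases}O(\ell^{1-\nu})&\text{if }\nu<1,\\ \Lambda\ln\ell+O(1)&\text{if }\nu=1,\\ \overline D+O(\ell^{1-\nu})&\text{if }\nu>1.\end{cases}
$$

If $\nu<1$, or if $\nu=N=1$, Proposition \ref{prop:tail} (ii) gives $q_\delta-\mu\sim B\delta^\nu$ and $d=O(\delta^\nu)$. Hence
$$\lim_{\delta\to0}\ \limsup_{t\to+\infty}|t^\nu A^\pm-B\Lambda|=0 .$$
We integrate \eqref{motion}, use \eqref{sandwich} and $2\sigma>\nu$, and let $\delta\to0$. Since $1-\nu=\frac{\theta-m}{1-m}$, this proves (ii), and (iii) for $N=1$.

If $\nu=1$ and $N\ge2$, we keep $\delta$ fixed and find $A^\pm=k\Lambda\frac{\ln t}t+O(\frac1t)$, which proves the rest of (iii). If $\nu>1$, then for any fixed $\delta,b,d$, and uniformly in $t_1$,
\begin{equation}\label{Afull}
A^\pm=\frac{k\overline D}t+O(\ell^{-2\sigma}).
\end{equation}
Since $2\sigma>1$, this proves (iv).
\end{proof}

\section{Convergence to the wave}\label{s:conv}

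We now assume that $u_0=0$ on $\{\rho\ge R\}$. Let $a\ge R$, and let $x^*$ be the reflection of $x$ in the hyperplane $\{x\cdot e=a\}$. The comparison and strong maximum principles give $u(t,x)<u(t,x^*)$ for $x\cdot e>a$ and $t>0$. So $u$ decreases in the direction $e$ on $\{x\cdot e\ge R\}$, and $X(t,e)$ is well defined for large $t$. In case (R), using the hyperplane that bisects $[x,y]$, we also get
\begin{equation}\label{jones}
u(t,x)=u(t,y)\ \Longrightarrow\ \big||x|^2-|y|^2\big|\le2R|x-y|\ \Longrightarrow\ |\rho(x)-\rho(y)|\le2R .
\end{equation}
In particular $X(t,\cdot)$ is $2R$-Lipschitz for large $t$. In case (F), $u(t,x)=u(t,y)$ forces $x=y$ when $x,y\ge R$.

\subsection{The front does not flatten}

\begin{prop}[Bounded width]\label{prop:width}
There are $\delta_1,Z_0>0$ such that, for each $\lambda\in(0,1)$ and all large $t$,
$$
s_{\delta_1t}\le u(t,x)\le u(t,y)\le\lambda\ \Longrightarrow\ \rho(x)-\rho(y)\le\chi_*(u(t,x))-\chi_*(u(t,y))+2Z_0 .
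$$
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)\setminus\{\nu\}$ and let $\iota$ be the sign of $\alpha-\nu$. We choose first $\delta=\delta_1$ small, then $\ep\in(0,1)$ with $\mu(1+2\ep)<q_\delta$, and last $t_0$ large. The constants $C$ and $a$ below do not depend on these choices. For $t\ge t_0$ put
$$
Z_0:=\ep t_0,\qquad\omega:=Z_0t^{-1-\alpha},\qquad Q^0:=Q_*(1+\iota\omega p^\alpha),\qquad Q^+:=Q^0+\omega s,\qquad Q^-:=Q_*-\omega s .
$$
Notice that $\omega p^\alpha\le\ep\delta^\alpha$ on $[s_{\delta t},1]$. The first zero $s_1$ of $Q^-$ satisfies $1-s_1\asymp\omega\gg t^{-2}$. So $\rho\ge(c_*-o(1))t$ on $\{u<s_1\}$, by \eqref{expo}. Also
\begin{equation}\label{close}
|\chi^\pm-\chi_*|\le C\omega p^{1+\alpha}\le C\delta^{1+\alpha}Z_0\le Z_0/8\quad\text{on }[s_{\delta t},\tfrac12],
\end{equation}
and $\chi^\pm\to\chi_*$ locally uniformly in $(0,1)$. It is thus enough to prove that, for all $t\ge t_0$,
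$$
Z(t):=\max\big\{J^+(t,x)-J^-(t,y):\ s_{\delta t}\le u(t,x)\le u(t,y)<s_1\big\}<Z_0 .
$$

\noindent{\it The initial time.} The function $G(P):=tF^{-1}(P/t)-P/\mu$ is decreasing, because $F'>\mu$. By \eqref{tail1}, \eqref{close} and $\chi_*\sim p/\mu$, we have $\pm\big(J^\pm-G(p(u))\big)\le Z_0/8+o(t)$ where $s_{\delta t}\le u\le\frac12$. The same holds where $\frac12\le u<s_1$, since $\chi^+\ge-C\ln t$ and $\chi^-\le0$ there. Hence $Z(t_0)\le Z_0/4+o(t_0)<Z_0/2$.

\smallskip
\noindent{\it The boundary.} Since $Q^+\ge Q^-$ near $s=1$, we have $\chi^--\chi^+\le C\omega$ on $[\frac12,s_1)$. By \eqref{close} and \eqref{jones}, the pairs with $u(t,x)=u(t,y)$ therefore give values at most $2R+Z_0/4<Z_0/2$. So whenever $Z\ge Z_0/2$, a maximizing pair satisfies $u(t,x)<u(t,y)$, and then $u(t,x)>s_{\delta t}$ by (b). Thus $x$ is a local maximum point of $J^+$ and $y$ is a local minimum point of $J^-$.

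\smallskip
\noindent{\it The differential inequality.} We compute
$$
\partial_sQ^0+\frac g{Q^0}=c_*+\iota\omega p^\alpha\Big(Q_*'-\frac g{Q_*}-\alpha(1-m)\frac{Q_*}s\Big)+O(\omega^2p^{2\alpha}).
$$
The bracket is bounded and tends to $(1-m)\mu(\nu-\alpha)$ as $s\to0$. So there is $a>0$ such that
$$
\partial_sQ^++\frac g{Q^+}\le c_*+C\omega-2a\omega p^\alpha-\frac{\omega sg}{Q^+Q^0},\qquad
\partial_sQ^-+\frac g{Q^-}=c_*-\omega+\frac{\omega sg}{Q^-Q_*}.
$$
For $s\le\frac12$ we have $|\partial_t\chi^+|\le C\delta\omega p^\alpha$ and $|\partial_t\chi^-|\le C\omega$. For $s\ge\frac12$, as in Lemma \ref{lem:pushed}, $|\partial_t\chi^\pm|\le C\omega/(tQ^\pm)$ and $|\chi^-|\le C/Q^-$. With $H:=\max(-\chi^-,0)$, and after decreasing $a$, we obtain
\begin{equation}\label{Spm}
S[Q^+]\le c_*+C\omega-a\omega p^\alpha,\qquad S[Q^-]\ge c_*-C\omega+a\omega H .
\end{equation}

Suppose that $Z_0/2\le Z\le Z_0$, and use subscripts for the values at a maximizing pair $(x,y)$. Then $p_x\ge p_y$. By \eqref{close} and the bound $|\chi_*'|\le C|p'|$ on $(0,\frac12]$,
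$$\rho_x-\rho_y=Z+\chi^+_x-\chi^-_y\le2Z_0+C(p_x-p_y)+H_y .$$
As $p_y/\rho_y\le C\delta$ is small, and $p_y\le C$ when $H_y\ne0$, we infer
$$
\frac{p_y}{\rho_y}-\frac{p_x}{\rho_x}=\frac1{\rho_x}\Big(\frac{p_y}{\rho_y}(\rho_x-\rho_y)-(p_x-p_y)\Big)\le\frac{Cp_y(Z_0+H_y)}{t^2}\le C\delta^{1-\alpha}\omega p_x^\alpha+\frac{CH_y}{t^2}.
$$
The curvature terms in Lemma \ref{lem:mp} are thus absorbed by the last terms in \eqref{Spm}, and $Z'\le C\omega$. Since $\int_{t_0}^\infty C\omega\le CZ_0t_0^{-\alpha}<Z_0/2$, the function $Z$ never reaches $Z_0$.
\end{proof}

\subsection{A Liouville property}

\begin{prop}[Entire solutions of bounded width]\label{prop:liouville}
Let $0<v<1$ solve \eqref{eq} on $\R\times\R$ and be nonincreasing in $x$. Set $\zeta:=x-c_*t-\chi_*(v)$, and assume that $\zeta(t,x)-\zeta(t,y)\le K$ for all $t$ and all $y\le x$. Then $\zeta$ is constant.
\end{prop}

\begin{proof}
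The assumption implies $v(t,-\infty)=1$ and $v(t,+\infty)=0$, and so $\partial_xv<0$ by the strong maximum principle. Define the flux $\mathcal Q$ by $\mathcal Q(t,v)=-\partial_x(v^m)$. The position $x(t,s)$ of the level $s$ satisfies $\partial_sx=-D/\mathcal Q$ and $\partial_tx=\partial_s\mathcal Q+g/\mathcal Q$. Hence
\begin{equation}\label{crocco}
\frac D{\mathcal Q^2}\,\partial_t\mathcal Q=\partial_s\Big(\partial_s\mathcal Q+\frac g{\mathcal Q}\Big).
\end{equation}
We must show that $\mathcal Q=Q_*$.

\smallskip
\noindent{\it Step 1: $\mathcal Q\le Q_*$.} For small $\ep>0$, let $Q$ solve $Q'+g/Q=c_*-\ep(1+s)$ with $Q(1)=\ep$. Then $Q_{c_*-\ep}\le Q\le Q_*+3\ep$. So $Q$ is positive on $[0,1]$, and $\chi$ is continuous on $[0,1]$. Let $J:=x-\chi(v)$ and $Z(t):=\sup_{y\le x}(J(t,y)-J(t,x))$. This function is bounded on $\R$.

If $Z(t)\ge\eta>0$, the supremum is reached at some $y<x$, and $v(t,y)-v(t,x)\ge\eta'$ for some $\eta'>0$ independent of $t$. Lemma \ref{lem:mp} then gives $Z'\le-\ep\eta'$. Going backwards in time, this would make $Z$ unbounded. Hence $Z\equiv0$, so that $\partial_xJ\ge0$, which means $\mathcal Q\le Q$. We let $\ep\to0$.

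\smallskip
\noindent{\it Step 2: the tail.} The function $z:=\partial_x\zeta=1-\mathcal Q/Q_*$ now takes values in $[0,1]$, and $\int_\R z\,dx\le K$. By comparison with translates of the wave, $\sup_x\zeta$ is nonincreasing in time and $\inf_x\zeta$ is nondecreasing. Their difference is at most $K$, so $\zeta$ is bounded on $\R^2$. A direct computation gives
$$
\partial_tz=\partial_x\big(D(v)\,\partial_xz-Q_*'(v)(2-z)\,z\big).
$$
Take a point where $L:=\chi_*(v)$ is large. On a square of side $L/C$ around it, $D(v)\asymp L$. After scaling $t$ and $x$ by $L$, the equation is uniformly parabolic, in divergence form and with bounded coefficients. Moser's local $L^1$--$L^\infty$ estimate gives $z\le C/L$ at this point. In other words, for small $s$,
\begin{equation}\label{tailQ}
\mathcal Q(t,s)\ge Q_*(s)-Cs^{2-m}.
\end{equation}

\noindent{\it Step 3: sweeping.} For $\tau\in(0,1)$, let $P_\tau$ be the solution of \eqref{phase} with $c=c_*$ which is positive on $(0,\tau)$ and vanishes at $\tau$. These trajectories increase with $\tau$ and foliate the region $\{0<q<Q_*(s)\}$. Let $\tau(s,q)$ be the label of the one through $(s,q)$, with $\tau=1$ if $q=Q_*(s)$.

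The difference $w:=Q_*-P_\tau>0$ solves $w'=gw/(P_\tau Q_*)$. Let $\ep:=(1-m)/2$. Where $s$ is small and $w\le s^{1+\ep}$, we have $sw'/w=\theta+o(1)<1+\ep$, so that $w/s^{1+\ep}$ is decreasing there. It follows that $w\ge s^{1+\ep}/C_\tau$ near $0$. By \eqref{tailQ}, for each $\tau<1$ there is thus $s_0(\tau)>0$ such that
\begin{equation}\label{above}
\mathcal Q>P_\tau\quad\text{on }\R\times(0,s_0(\tau)].
\end{equation}

Suppose that $\tau_*:=\inf_{t,s}\tau(s,\mathcal Q(t,s))<1$. By \eqref{above} and since $s<\tau(s,q)$, a minimizing sequence $(t_i,s_i)$ has $s_i$ in a compact subset of $(0,1)$. Since $\zeta$ is bounded, a subsequence of $v(t+t_i,x+c_*t_i)$ converges in $C^1_{\rm loc}$ to a solution with the same properties, for which the infimum is reached. Its flux satisfies $\mathcal Q\ge P_{\tau_*}$ on $\R\times(0,\tau_*)$, with equality at some point $(0,s)$. As $P_{\tau_*}$ is a steady state of \eqref{crocco}, the strong maximum principle gives $\mathcal Q(0,\cdot)=P_{\tau_*}$ on $(0,\tau_*)$. This contradicts \eqref{above}.
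\end{proof}

\subsection{Proof of Theorem \ref{th:conv}}

\noindent{\bf The shape.} Let $t_i\to+\infty$ and $e_i\to e$. Up to a subsequence, $u(t+t_i,x+X(t_i,e_i)e_i)$ converges locally uniformly to an entire solution $v$ with $v(0,0)=\frac12$. It is nonincreasing in every direction $e'$ with $e'\cdot e>0$, so it depends only on $t$ and $x\cdot e$. By uniqueness, $v(t,\cdot)$ is neither identically $0$ nor identically $1$ for $t<0$. Hence $0<v<1$.

Proposition \ref{prop:width}, used along the rays $\R_+e_i$, shows that Proposition \ref{prop:liouville} applies. So $v=U(x\cdot e-c_*t)$. Since $u$ decreases along rays in $\{\rho\ge R\}$, this and \eqref{invasion} give \eqref{shape}.

\medskip
\noindent{\bf The shift.} Let $\theta<m$, $Y(t):=c_*t-k\overline D\ln t$ and $\overline X(t):=\max_eX(t,e)$. We know that $\overline X-Y$ is bounded, and we first show that it converges.

Use the barrier $Q^+$ of \eqref{barriers} with $\delta\le\delta_1$ small and fixed, $b=-\delta$ and $d=2\delta$. Given $L$ large and then $t_2$ large, take $t_1:=t_2-L/\delta$, so that $\ell\ge L$ for $t\ge t_2$. Constants may now depend on $\delta$, but not on $L$ or $t_2$. Let $M(t):=\max_{\{u\ge s_\ell\}}J^+$.

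Since $|\partial_sw^+|\le Cd$, we have $w^+\le-\delta s_\ell/2$ on $[s_\ell,(1+\ep)s_\ell]$ for a fixed $\ep>0$. If $u(t,x)=s_\ell$ and $u(t,y)=(1+\ep)s_\ell$, Proposition \ref{prop:width} gives
$$
J^+(t,x)-J^+(t,y)\le2Z_0-\int_{s_\ell}^{(1+\ep)s_\ell}D\Big(\frac1{Q^+}-\frac1{Q_*}\Big)\le2Z_0-\frac\ell C<0 .
$$
So the maximum is not reached on $\{u=s_\ell\}$. Also $M\ge\overline X$, so that $\rho\ge c_*t/2$ at the maximum points. By \eqref{key} and \eqref{Afull}, as long as $M\le Y+\ln t$,
\begin{equation}\label{drift}
(M-Y)'\le C\ell^{-2\sigma}.
\end{equation}

We next estimate $M(t_2)$ as $t_2\to+\infty$, with $L$ and hence $\omega=\omega(t_2)$ fixed. The function $w^+(t_2,\cdot)$ converges uniformly on $[s_L,1]$ to $w_L=\T(A_L+\omega\phi)$, where $|A_L|\le C\omega$ by \eqref{A}. There is $s_0>0$, independent of $L$, such that $A_L+\omega\phi>0$ on $(0,s_0]$. So $\Gamma w_L$ decreases on $[s_L,s_0]$, and $w_L<0$ there. On $[s_0,1]$ we have $|w_L|\le C\omega$, and $w_L\ge\omega(1-C(1-s))\ge0$ near $1$.

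Hence the limit $\chi_L$ of $\chi^+(t_2,\cdot)$ satisfies $\chi_L\ge\chi_*-C\omega$. It is also bounded from below, whereas $\chi_*(1^-)=-\infty$. By \eqref{shape} we conclude that
$$M(t_2)\le\overline X(t_2)+CL^{-2\sigma}+o(1).$$
Thus \eqref{drift} holds for all $t\ge t_2$, and integrating it gives
$$
\sup_{t\ge t_2}(\overline X-Y)(t)\le(\overline X-Y)(t_2)+CL^{1-2\sigma}+o(1)\quad\text{as }t_2\to+\infty .
$$
As $L$ is arbitrary, $\overline X-Y$ converges. This proves \eqref{shift} in case (F).

In case (R), fix $e$ and $K>0$, and apply this result to the solution $u(t,x-Ke)$. Its function $\overline X$ equals
$$
\max_{e'}|X(t,e')e'+Ke|=K+\max_{e'}\Big(X(t,e')-\frac K2|e-e'|^2\Big)+o(1).
$$
Since $X(t,\cdot)$ is $2R$-Lipschitz, the last maximum lies between $X(t,e)$ and $X(t,e)+2R^2/K$. As $K$ is arbitrary, $X(t,e)-Y(t)$ converges. The Lipschitz bound makes the convergence uniform in $e$ and passes to the limit. \qed

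\section{Construction of the self-similar solution}\label{s:construction}

We prove Proposition \ref{prop:tail}. The profile is obtained as a scaling limit of $u$ itself. From the previous sections we only use Proposition \ref{prop:speed}.

\subsection{Compactness}

Suppose that $u\ge\frac12$ on $[t-\tau,t]\times\{\rho\le R'\}$. Put $y:=\rho-R'+\sqrt\tau$ and $\psi:=y^{-2nm}e^{-Ny/R'}$. On $\{\rho\ge R'\}$,
$$
\Delta\psi\ge\Big(\frac{2nm}y+\frac N{R'}\Big)\Big(\frac{2nm}y+\frac1{R'}\Big)\psi\ge(2nm)^2\psi^{1/m}.
$$
Since $nm=n-1$, the function $a(t'-t+\tau)^n\psi^{1/m}$ is a subsolution there if $a\in(0,\frac12]$ is small, depending only on $m$. It vanishes at $t'=t-\tau$ and is at most $a$ on $\{\rho=R'\}$. Hence $u(t,\cdot)\ge a\tau^n\psi^{1/m}$ on $\{\rho\ge R'\}$.

By \eqref{expo}, for $0<\ep\le\frac14$ and $t$ large we may take $\tau=\ep t$ and $R'=(1-2\ep)c_*t$. So for each such $\ep$, each $K>0$ and all large $t$,
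\begin{equation}\label{pressure}
p(u)\le C\ep t\ \text{ on }\{\rho\le(c_*+\ep)t\},\qquad p(u)\le C_Kt\ \text{ on }\{\rho\le Kt\},
\end{equation}
with $C$ independent of $\ep$.

Let $u_L(t,x):=L^nu(Lt,Lx)$, whose pressure is $p(u(Lt,Lx))/L$. It solves \eqref{eq} with the reaction $L^{n+1}f(L^{-n}s)$, which tends to $rs^{2-m}$ as $L\to+\infty$. By \eqref{pressure} and \eqref{upper}, the functions $u_L$ are locally bounded from above and away from zero in $\mathcal O:=\{t>0,\ \rho>c_*t\}$. By parabolic estimates, subsequences converge locally uniformly in $\mathcal O$, together with their gradients. Every limit $W$ is a positive classical solution of
\begin{equation}\label{limit}
\left\{\begin{array}{ll}
\partial_tW=\Delta(W^m)+rW^{2-m}&\text{in }\mathcal O,\\[2pt]
W\to+\infty&\text{at each point of }\{t>0,\ \rho=c_*t\},\\[2pt]
p(W)\ge(\mu+\eta)\big(\rho-(c_*+\eta)t\big)&\text{for every }\eta>0.
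\end{array}\right.
\end{equation}

\subsection{Uniqueness}

\begin{lem}[Uniqueness of the limit]\label{lem:unique}
Problem \eqref{limit} has a single positive solution, and this solution is nondecreasing in $t$.
\end{lem}

\begin{proof}
Let $W$ and $\widetilde W$ be two solutions, let $\tau,T>0$, and set $V:=\widetilde W(\cdot+\tau,\cdot)$. We work in $\{0<t\le T,\ \rho>c_*(t+\tau)\}$. The choice $\eta=c_*\tau/(2t)$ gives $p(W)\ge c_*\tau(\rho-c_*t)/(4t)$. So $W$ is bounded, and it tends to $0$ uniformly as $t\to0$ and as $\rho\to+\infty$. On the other hand $V$ blows up on the lateral boundary. Thus $(W-V)_+$ vanishes near this boundary, and we extend it by zero. Kato's inequality gives
$$\partial_t(W-V)_+\le\Delta(W^m-V^m)_++C(W-V)_+$$
in the sense of distributions on $(0,T)\times\R^N$. As in \cite{HP}, it follows that $\int_0^Te^{-Ct}(W^m-V^m)_+\,dt$ is subharmonic in $\R^N$. It is nonnegative and vanishes at infinity, so it is zero. Hence $W\le\widetilde W(\cdot+\tau,\cdot)$ for all $\tau>0$, which proves both claims.
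\end{proof}

Problem \eqref{limit} is invariant under the scaling, and under rotations in case (R). Hence $p(W)=tF(\rho/t)$, where $F>0$ solves \eqref{ode} and
$$
F(c_*^+)=0,\qquad F(\xi)/\xi\to+\infty\ \text{ as }\xi\to+\infty,\qquad \xi F'-F\ge0 .
$$
In particular $F'>0$. The whole family $u_L(1,\cdot)$ converges to $W(1,\cdot)$ in $C^1_{\rm loc}(\{\rho>c_*\})$. By \eqref{upper}, the set $\{u\ge s_{\delta t}\}$ is contained in some $\{\rho\le Kt\}$. Together with the first bound in \eqref{pressure}, this gives \eqref{tail1}. Then \eqref{tail2} follows from the convergence of the gradients.

\subsection{Behaviour of the profile at the blow-up point}

Let $q:=F'$. Differentiating \eqref{ode} gives, for some continuous function $a_1$,
$$
Fq''=a_1(\xi)\,q'-(N-1)\frac{q\,(\xi q-F)}{\xi^2}\le a_1(\xi)\,q' .
$$
If $q'\le0$ at some point, then $q'\le0$ beyond this point, which contradicts the superlinear growth of $F$. So $F''>0$ and $q(+\infty)=+\infty$.

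Put $\zeta:=\xi-c_*$ and $H:=\zeta q-F$, which is positive by convexity. Equation \eqref{ode} reads
\begin{equation}\label{ode2}
(1-m)Fq'=(q-\mu)(q-\theta\mu)-H-(1-m)(N-1)\frac{Fq}\xi .
\end{equation}
Thus $(q-\mu)(q-\theta\mu)$ never vanishes, and so $q>\mu$ everywhere. If $q(c_*^+)$ were larger than $\mu$, then \eqref{ode2} would give $q'\ge1/(C\zeta)$ near $\zeta=0$, which is not integrable. Hence $q(c_*^+)=\mu$.

Let $0<\nu<1$ and $j:=q-\mu>0$. Then $\mu\zeta\le F\le(\mu+j)\zeta$ and $0\le H\le\zeta j$. So \eqref{ode2} becomes
$$
j'=a_2\,j-(N-1)\frac q\xi,\qquad a_2=\frac{\nu+O(j+\zeta)}\zeta .
$$
Near $\zeta=0$ this gives $(j\zeta^{-\nu/2})'\ge-C\zeta^{-\nu/2}$, whence $j=O(\zeta^{\nu/2})$. Therefore $a_2-\nu/\zeta$ is integrable at $0$, and $I'=a_2I$ has a solution $I\sim\zeta^\nu$. Now $(j/I)'=-(N-1)q/(\xi I)$ is nonpositive, and it is integrable at $0$ because $\nu<1$. So $j/I$ has a finite positive limit as $\zeta\to0$. Since $F\sim\mu\zeta$, so does $j/F^\nu$, and this limit is $B$.

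Finally let $\nu=N=1$, so that $c_*=(1+m)\mu$ and $r=\mu^2$. The function
$$
F(\xi)=\frac{\xi^2-c_*^2}{2(1+m)}
$$
solves \eqref{ode}, and $F\ge\mu\zeta+\zeta^2/4\ge(\mu+\eta)(\zeta-\eta)$ for all $\eta>0$. By Lemma \ref{lem:unique} it is our profile. Then $(F'-\mu)/F=2/(\xi+c_*)$, which tends to $1/c_*$. This completes the proof of Proposition \ref{prop:tail}. \qed

\end{document}
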